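\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\QQQ}{\mathscr{Q}}
\newcommand{\SSS}{\mathscr{S}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\chit}{\chi_{\mathrm{top}}}

\newtheorem{theoremint}{Theorem}
\newtheorem{corollaryint}[theoremint]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
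\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Burnside problem for complex manifolds with a non-zero Chern number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the automorphism group of a compact complex manifold with a non-zero
Chern number has a finite-dimensional representation with torsion-free kernel.
No K\"ahler assumption is made. This solves the Burnside problem for these groups
and extends to them the theorems of Schur and Selberg. We obtain the same result
for singular spaces of non-zero Euler characteristic, and solve the Burnside
problem for automorphism groups of compact complex threefolds that contain a
divisor. The problem for arbitrary compact complex manifolds remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

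\section*{Introduction}

Complex spaces are assumed to be reduced, and manifolds are assumed to be
connected. By $\Aut(X)$ we denote the group of biholomorphic automorphisms of $X$.

A group is called \emph{periodic} if each of its elements has finite order. There
exist infinite finitely generated periodic groups, but by a theorem of I.~Schur
none of them is a subgroup of $\GL_N(\CC)$. The Burnside problem for transformation
groups, attributed to \'E.~Ghys and B.~Farb, asks whether such a group can act
faithfully on a compact manifold, see \cite[Question~13.2]{Fi11} and
\cite[Question~1.2]{HKR20}. Such actions are excluded on orientable surfaces of
genus at least~$2$ by \cite{GL14}. For groups of bounded exponent, smooth
area-preserving actions on the two-sphere are excluded by \cite{HKR20}, and smooth
actions of $2$-groups are excluded by \cite{Ch19}.

We consider the holomorphic version of this problem. For automorphism groups of
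algebraic varieties it was solved by H.~Bass and A.~Lubotzky \cite{BL83}. For
compact K\"ahler manifolds the solution follows from the finiteness theorem of
A.~Fujiki and D.~Lieberman \cite{Fu78}, \cite{Li78}, which was extended to Fujiki's
class $\mathcal{C}$ by J.~Jia and S.~Meng \cite{JM24}. The case of arbitrary compact
complex surfaces was treated by J.~Jia \cite{Ji23}. These results rely on reduction
modulo primes, on compactness of cycle spaces, and on the classification of
surfaces, respectively. None of these tools is available for a general compact
complex manifold of dimension at least $3$.

Our main result needs only a topological assumption. For a compact manifold $X$ put
\[
b(X)=\max_{p\ \mathrm{prime}}\ \sum_i\dim H^i(X,\mathbb{F}_p).
\]
This number is finite, because the integral homology of $X$ is finitely generated.

\begin{theoremint}[see Theorem \ref{thm-main}]
\label{thm-main-int}
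Let $X$ be a compact complex manifold of dimension $n$ with at least one non-zero
Chern number. Then the representation of $\Aut(X)$ in the finite-dimensional space
\[
V(X)=\bigoplus_{0\leqslant k<(n+1)(b(X)+2)}\ \bigoplus_{q=0}^{n}
H^q\big(X,T_X^{\otimes k}\big)
\]
has torsion-free kernel.
\end{theoremint}

The assumption holds, for instance, if $\chit(X)\neq0$ or $\chi(X,\OOO_X)\neq0$.
Let us call a group \emph{T-linear} if it has a finite-dimensional complex
representation with torsion-free kernel. The classical theorems on torsion in
linear groups carry over to T-linear groups.

\begin{corollaryint}[see Lemma \ref{lem-T-linear}]
\label{cor-int}
Let $X$ be a compact complex manifold with a non-zero Chern number. Then
\begin{enumerate}
\item every finitely generated periodic subgroup of $\Aut(X)$ is finite;
\item every subgroup of $\Aut(X)$ of bounded exponent is finite;
\item there is a constant $J$ such that every periodic subgroup of $\Aut(X)$ has a
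normal abelian subgroup of index at most $J$;
\item every finitely generated subgroup of $\Aut(X)$ has a torsion-free subgroup of
finite index.
\end{enumerate}
\end{corollaryint}

For \emph{finite} groups acting on manifolds with $\chit(X)\neq 0$, assertion (3) is
due to I.~Mundet i Riera \cite{Mu19}, who proved it for diffeomorphisms. Information
on finite subgroups does not suffice for (1): all finite subgroups of a free
Burnside group of large odd exponent are cyclic.

By a lemma of H.~Cartan, the stabilizer of a point in an irreducible complex space
is T-linear. Our second result says that the point may be replaced by any compact
analytic subset of non-zero Euler characteristic. The ambient space may be singular
and non-compact.

\begin{theoremint}[see Theorem \ref{thm-subset}]
\label{thm-subset-int}
Let $X$ be an irreducible complex space, and let $Z\subset X$ be a compact analytic
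subset with $\chit(Z)\neq0$. Then the stabilizer of $Z$ in $\Aut(X)$ is T-linear. In
particular, the conclusions of Corollary \ref{cor-int} hold for every irreducible
compact complex space $X$ with $\chit(X)\neq 0$.
\end{theoremint}

For manifolds whose Chern numbers all vanish we have only a partial result. By a
\emph{mixed Chern number} of $X$ we mean the integral of a monomial of top degree
in the Chern classes of $X$ and the first Chern classes of holomorphic line bundles.

\begin{theoremint}[see Propositions \ref{prop-mixed} and \ref{prop-divisor}]
\label{thm-divisor-int}
Let $X$ be a compact complex manifold. Every finitely generated periodic subgroup
of $\Aut(X)$ is finite in each of the following cases:
\begin{enumerate}
\item $X$ has a non-zero mixed Chern number;
\item $X$ contains a reduced divisor $D$ with $\chit(D)\neq0$;
\item $\dim X=3$ and $X$ contains a prime divisor.
\end{enumerate}
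\end{theoremint}

Thus a counterexample to the holomorphic Burnside problem in dimension $3$ would
have no divisors, and all of its mixed Chern numbers would vanish. We do not know
how to exclude this case.

The proofs use the holomorphic Lefschetz formula. The idea of recovering fixed point
data from this formula goes back to M.~Atiyah and R.~Bott \cite{AB68}, and C.~Peters
\cite{Pe79} applied it to cohomologically trivial automorphisms of surfaces. We apply
it to a polynomial in the tangent bundle, chosen so that all the fixed point
contributions vanish while the usual Euler characteristic does not change. Smith
theory bounds the degree of this polynomial independently of the automorphism.
Consequently, one representation detects all automorphisms of finite order.

Section \ref{sec-prelim} recalls the results that we use. Theorem \ref{thm-main-int}
is proved in Section \ref{sec-tensor}, Theorem \ref{thm-subset-int} in
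Section \ref{sec-subsets}, and Theorem \ref{thm-divisor-int} in
Section \ref{sec-divisors}. Section \ref{sec-examples} contains examples and open
questions.

\section{Preliminaries}
\label{sec-prelim}

\subsection{Periodic groups}

We will often replace a finitely generated periodic group by a subgroup of finite
index, which is again finitely generated and periodic. Recall that a finitely
generated periodic group is finite if it is virtually nilpotent.

\begin{theorem}[{Burnside, Schur, Selberg, see \cite[\S36]{CR62} and \cite{Se60}}]
\label{thm-linear}
For every $N$ there is a constant $J(N)$ such that the following holds for every
subgroup $H\subset\GL_N(\CC)$.
\begin{enumerate}
\item If $H$ is finitely generated and periodic, then it is finite.
\item If $H$ has bounded exponent, then it is finite.
\item If $H$ is periodic, then it has a normal abelian subgroup of index at most
$J(N)$.
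\item If $H$ is finitely generated, then it has a torsion-free subgroup of finite
index.
\end{enumerate}
\end{theorem}

\begin{definition}
A group $G$ is \emph{T-linear} if for some $N$ there is a homomorphism
$\rho\colon G\to\GL_N(\CC)$ whose kernel is torsion-free, that is, contains no
elements of prime order.
\end{definition}

Since $\PGL_N(\CC)$ embeds into $\GL_{N^2}(\CC)$, one may use projective
representations in this definition.

\begin{lemma}
\label{lem-T-linear}
Let $G$ and $N$ be as above. Then the four assertions of Theorem \ref{thm-linear}
hold for every subgroup $H\subset G$.
\end{lemma}

\begin{proof}
If $H$ is periodic, then $H\cap\ker\rho$ is trivial, so $H$ embeds into
$\GL_N(\CC)$. This gives (1), (2) and (3). If $H$ is finitely generated, then
$\rho(H)$ has a torsion-free subgroup of finite index. Its preimage in $H$ has
finite index, and it is torsion-free because $\ker\rho$ is.
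\end{proof}

\subsection{Fixed points}

For a coherent sheaf $\FF$ we denote by $\FF(x)=\FF_x/\mathfrak{m}_x\FF_x$ its fiber
at a point $x$. In particular, $\Omega^1_X(x)=\mathfrak{m}_x/\mathfrak{m}_x^2$.

\begin{lemma}[Cartan]
\label{lem-cartan}
Let $X$ be an irreducible complex space.
\begin{enumerate}
\item If $g\in\Aut(X)$ has finite order, fixes a point $x$, and acts trivially on
$\Omega^1_X(x)$, then $g$ is the identity.
\item A finitely generated periodic subgroup of $\Aut(X)$ that has a finite orbit is
finite.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the operator induced by $g$ on each space $\OOO_{X,x}/\mathfrak{m}_x^k$ is
unipotent and has finite order, so it is trivial. By Krull's intersection theorem
$g$ acts trivially on $\OOO_{X,x}$. Thus the fixed locus of $g$ is an analytic subset
with non-empty interior, and it equals $X$. In (2), the stabilizer of a point of the
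orbit has finite index and is linear by (1). It is finite by
Theorem \ref{thm-linear}.
\end{proof}

Let a group $\langle g\rangle$ of prime order $p$ act holomorphically, possibly
trivially, on a compact complex manifold $Y$. The fixed locus $Y^g$ is a disjoint
union of compact complex submanifolds. The Smith--Floyd inequality
\cite[Chapter~III, \S4]{Br72} states that
\[
\sum_i\dim H^i(Y^g,\mathbb{F}_p)\leqslant\sum_i\dim H^i(Y,\mathbb{F}_p).
\]
Hence we have the following.

\begin{lemma}
\label{lem-smith}
The set $Y^g$ has at most $b(Y)$ connected components.
\end{lemma}

\subsection{Lefschetz formula}

We keep the notation $Y$ and $g$. For a $\langle g\rangle$-equivariant holomorphic
vector bundle $\EE$ on $Y$ put
\[
\chi(g,\EE)=\sum_q(-1)^q\tr\big(g\mid H^q(Y,\EE)\big).
\]
The cohomology groups here are finite-dimensional by the Cartan--Serre theorem. On a
component $F$ of $Y^g$ the bundle $\EE|_F$ is the direct sum of the eigenbundles
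$\EE_\lambda$ of $g$. Put
\[
\ch_{g,F}(\EE)=\sum_\lambda\lambda\cdot\ch(\EE_\lambda)\in H^{\mathrm{even}}(F,\CC).
\]
This class is multiplicative with respect to tensor products. Its component of
degree $0$ is the trace of $g$ on the fiber of $\EE$ at any point of $F$.

\begin{theorem}[{\cite[\S4]{AS68}}]
\label{thm-lefschetz}
There are classes $\tau_F\in H^{\mathrm{even}}(F,\CC)$, not depending on $\EE$, such
that
\[
\chi(g,\EE)=\sum_{F}\int_F\ch_{g,F}(\EE)\cdot\tau_F,
\]
where $F$ runs over the components of $Y^g$. Also, every holomorphic vector bundle
$\EE$ on $Y$ satisfies the Riemann--Roch formula
$\chi(Y,\EE)=\int_Y\ch(\EE)\td(Y)$.
\end{theorem}

We stress that both formulas hold on arbitrary compact complex manifolds.

\subsection{Equivariant modifications}
\label{subsec-modifications}

Every compact complex space $Z$ has a canonical resolution of singularities
$\widetilde{Z}\to Z$, which is an isomorphism over the smooth locus and to which all
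automorphisms of $Z$ lift, see \cite[\S13]{BM97}. The space $\widetilde{Z}$ is a
finite disjoint union of compact manifolds.

Let a group $G$ act on a compact complex manifold $Y$, and let $\FF$ be a
$G$-equivariant coherent sheaf of generic rank $r$. Over the open set where $\FF$ is
locally free, the relative Grassmannian of rank $r$ quotients of $\FF$ maps
isomorphically to the base. Take the closure of this part of the Grassmannian,
cf.~\cite{Ro68}, and then its canonical resolution. We obtain a $G$-equivariant
bimeromorphic morphism $\sigma\colon Y'\to Y$ of compact manifolds, together with a
$G$-equivariant surjection
\begin{equation}
\label{eq-flattening}
\sigma^*\FF\to\QQQ
\end{equation}
onto a vector bundle. This surjection is an isomorphism on a dense open set.

\section{Cohomology of tensor bundles}
\label{sec-tensor}

\subsection{Detecting elements of prime order}

For holomorphic vector bundles $\EE$ and $\WW$ on a compact complex manifold $Y$ of
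dimension $n$ put
\[
V(\EE,\WW)=\bigoplus_{0\leqslant k<(n+1)(b(Y)+1)}\ \bigoplus_{q=0}^{n}
H^q\big(Y,\EE\otimes\WW^{\otimes k}\big).
\]
All our results are derived from the next proposition.

\begin{proposition}
\label{prop-key}
Let a group $\langle g\rangle$ of prime order act on $Y$, and let $\EE$ and $\WW$ be
$\langle g\rangle$-equivariant holomorphic vector bundles. Assume that
$\chi(Y,\EE)\neq0$ and that $g$ acts on $V(\EE,\WW)$ by a scalar. Then there is a
point $y\in Y^g$ such that $g$ acts trivially on $\WW(y)$.
\end{proposition}

\begin{proof}
Let $c\neq 0$ be the scalar, and let $r$ be the rank of $\WW$. For a component $F$ of
$Y^g$ let $t_F$ be the trace of $g$ on the fibers of $\WW|_F$. This is a sum of $r$
roots of unity, so $t_F=r$ if and only if $g$ acts trivially on these fibers.

Suppose that $t_F\neq r$ for all $F$; this includes the case when $Y^g$ is empty. By
Lemma \ref{lem-smith} there are at most $b(Y)$ numbers $t_F$. By the Chinese
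remainder theorem there is a polynomial $P(t)=\sum a_kt^k\in\CC[t]$ of degree less
than $(n+1)(b(Y)+1)$ such that
\[
P\equiv1\pmod{(t-r)^{n+1}},\qquad
P\equiv0\pmod{(t-t_F)^{n+1}}\quad\text{for all }F.
\]
The classes $\ch(\WW)-r$ on $Y$ and $\ch_{g,F}(\WW)-t_F$ on $F$ have components of
positive even degree only, so their $(n+1)$-th powers vanish. Therefore
\[
P\big(\ch(\WW)\big)=1,\qquad P\big(\ch_{g,F}(\WW)\big)=0.
\]
The Lefschetz formula gives
\begin{equation}
\label{eq-zero}
\sum_ka_k\,\chi\big(g,\EE\otimes\WW^{\otimes k}\big)
=\sum_F\int_F\ch_{g,F}(\EE)\cdot P\big(\ch_{g,F}(\WW)\big)\cdot\tau_F=0.
\end{equation}
On the other hand, all the cohomology groups that occur on the left-hand side of
\eqref{eq-zero} are summands of $V(\EE,\WW)$, so $g$ acts on them by $c$. By the
Riemann--Roch formula the left-hand side equals
\[
c\sum_ka_k\,\chi\big(Y,\EE\otimes\WW^{\otimes k}\big)
=c\int_Y\ch(\EE)\cdot P\big(\ch(\WW)\big)\cdot\td(Y)=c\,\chi(Y,\EE)\neq0.
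\]
This is a contradiction.
\end{proof}

\subsection{Chern numbers}

The following standard computation provides bundles with non-zero Euler
characteristic.

\begin{lemma}
\label{lem-chern}
Let $\VV$ be a vector bundle and let $L_1,\ldots,L_s$ be line bundles on a compact
complex manifold $Y$ of dimension $n$, where $s\geqslant0$. Assume that
\[
\int_Yc_{i_1}(\VV)\cdots c_{i_l}(\VV)\cdot c_1(L_1)\cdots c_1(L_s)\neq0,
\qquad i_1+\ldots+i_l+s=n.
\]
Then there are integers $0\leqslant j_a\leqslant i_a$ and a subset
$I\subset\{1,\ldots,s\}$ such that the bundles
\[
\SSS=\Lambda^{j_1}\VV\otimes\ldots\otimes\Lambda^{j_l}\VV,\qquad
L=\bigotimes_{a\in I}L_a
\]
satisfy $\chi(Y,L\otimes\SSS)\neq0$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_r$ be the Chern roots of $\VV$, and let $e_i$ be the $i$-th
elementary symmetric polynomial. Then $\ch(\Lambda^j\VV)=e_j(e^{x_1},\ldots,e^{x_r})$.
Hence the class
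\[
\gamma_i=e_i(e^{x_1}-1,\ldots,e^{x_r}-1)
\]
is an integral linear combination of the classes $\ch(\Lambda^j\VV)$ with
$j\leqslant i$. It equals $c_i(\VV)$ up to terms of higher degree. Similarly,
$\ch(L_a)-1$ equals $c_1(L_a)$ up to terms of higher degree. Thus the non-zero number
in the statement is equal to
\[
\int_Y\gamma_{i_1}\cdots\gamma_{i_l}\cdot
\prod_{a=1}^s\big(\ch(L_a)-1\big)\cdot\td(Y).
\]
By the Riemann--Roch formula this is a linear combination of the numbers
$\chi(Y,L\otimes\SSS)$, so one of them is non-zero.
\end{proof}

\begin{theorem}
\label{thm-main}
Let $X$ be a compact complex manifold with a non-zero Chern number. Then the
representation of $\Aut(X)$ in $V(X)$ has torsion-free kernel.
\end{theorem}

\begin{proof}
Put $n=\dim X$. Apply Lemma \ref{lem-chern} with $\VV=T_X$ and $s=0$. We get a bundle
$\SSS$ with $\chi(X,\SSS)\neq0$, which is an $\Aut(X)$-equivariant direct summand of
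$T_X^{\otimes m}$ for some $m\leqslant n$. Hence $V(\SSS,T_X)$ is a subrepresentation
of $V(X)$.

Suppose that an element $g$ of prime order acts trivially on $V(X)$. By
Proposition \ref{prop-key} it fixes a point $x$ and acts trivially on the tangent
space at $x$. By Lemma \ref{lem-cartan} it is the identity, which is a contradiction.
\end{proof}

Corollary \ref{cor-int} follows from Theorem \ref{thm-main} and
Lemma \ref{lem-T-linear}.

\section{Invariant analytic subsets}
\label{sec-subsets}

An automorphism of $X$ may act trivially on an invariant subset $Z$. To take this
into account we keep track of a sheaf on $Z$.

\begin{proposition}
\label{prop-sheaf}
Let a group $G$ act holomorphically on a compact complex space $Z$ with
$\chit(Z)\neq0$, and let $\FF$ be a $G$-equivariant coherent sheaf on $Z$. Then $G$
has a finite-dimensional representation $\rho$ such that every element of prime order
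in $\ker\rho$ fixes some point $z\in Z$ and acts trivially on $\FF(z)$.
\end{proposition}

\begin{proof}
We make two remarks. First, it is enough to prove the assertion for a subgroup
$G'\subset G$ of finite index. Indeed, the kernel of the representation of $G$ induced
from a representation $\rho'$ of $G'$ is contained in $\ker\rho'$. Second, if
$f\colon Z'\to Z$ is an equivariant holomorphic map, then the conclusion for the pair
$(Z',f^*\FF)$ implies the conclusion for $(Z,\FF)$, because
$(f^*\FF)(z')=\FF(f(z'))$.

We argue by induction on $\dim Z$. If $\dim Z=0$, we take the representation of the
stabilizer of a point $z$ in $\FF(z)$. Let $\dim Z>0$. Denote by $S$ the singular
locus of $Z$, by $\pi\colon\widetilde{Z}\to Z$ the canonical resolution, and put
$E=\pi^{-1}(S)$. Since $\widetilde{Z}\setminus E\cong Z\setminus S$, we have
\[
\chit(Z)=\chit(\widetilde{Z})-\chit(E)+\chit(S).
\]
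The spaces $E$ and $S$ have dimension less than $\dim Z$ and map equivariantly to $Z$.
If one of them has non-zero Euler characteristic, we are done by induction and the
second remark. Otherwise some connected component $Y$ of $\widetilde{Z}$ has
$\chit(Y)\neq0$. By the two remarks we may replace $G$ by the stabilizer of $Y$, and
$Z$ by $Y$.

Take $\sigma\colon Y'\to Y$ and $\QQQ$ as in \eqref{eq-flattening}. For $n=\dim Y$ we
have
\[
\int_{Y'}c_n(\sigma^*T_Y)=\int_Yc_n(T_Y)=\chit(Y)\neq0.
\]
By Lemma \ref{lem-chern} there is $j$ such that the $G$-equivariant bundle
$\EE=\Lambda^j\sigma^*T_Y$ satisfies $\chi(Y',\EE)\neq0$. Let $\rho$ be the
representation of $G$ in $V(\EE,T_{Y'}\oplus\QQQ)$.

Let $g\in\ker\rho$ have prime order. By Proposition \ref{prop-key} it fixes a point
$y\in Y'$ and acts trivially on both $T_{Y'}(y)$ and $\QQQ(y)$. By
Lemma \ref{lem-cartan} it acts trivially on $Y'$. The eigenbundles of $g$ in $\QQQ$
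have constant rank, so $g$ acts trivially on $\QQQ$. Choose a point $y'$ at which
\eqref{eq-flattening} is an isomorphism. Then $z=\sigma(y')$ has the required
property.
\end{proof}

\begin{theorem}
\label{thm-subset}
Let $X$ be an irreducible complex space, and let $Z\subset X$ be a compact analytic
subset with $\chit(Z)\neq0$. Then the stabilizer $G$ of $Z$ in $\Aut(X)$ is T-linear.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop-sheaf} to $\FF=\Omega^1_X|_Z$. An element of prime order
in $\ker\rho$ would fix a point $z$ and act trivially on $\Omega^1_X(z)$. By
Lemma \ref{lem-cartan} there are no such elements.
\end{proof}

\section{Line bundles and divisors}
\label{sec-divisors}

In this section $X$ is a compact complex manifold, and $\Gamma\subset\Aut(X)$ is a
finitely generated periodic subgroup. For a line bundle $L$ we denote by $\Aut(X,L)$
the group of automorphisms $g$ with $g^*L\cong L$. Since $H^0(X,\OOO_X)=\CC$, such an
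automorphism lifts to $L$ uniquely up to a scalar.

\begin{lemma}
\label{lem-orbits}
All orbits of $\Gamma$ on $\Pic(X)$ and on the set of effective divisors on $X$ are
finite.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-linear} the group $\Gamma$ has finite image in
$\GL(H^1(X,\OOO_X))$ and in $\GL(H^2(X,\CC))$. The group $H^2(X,\ZZ)$ is finitely
generated, so only finitely many of its automorphisms act trivially on $H^2(X,\CC)$.
Passing to a subgroup of finite index, we may assume that $\Gamma$ acts trivially on
$H^2(X,\ZZ)$ and on $H^1(X,\OOO_X)$. By the exponential sequence it then acts
trivially on the kernel $\Pic^0(X)$ of $c_1\colon\Pic(X)\to H^2(X,\ZZ)$.

It follows that for $L\in\Pic(X)$ the map $g\mapsto g^*L\otimes L^{-1}$ is a
homomorphism $\Gamma\to\Pic^0(X)$. Its image is a finitely generated periodic abelian
group, so it is finite. This proves the first assertion.

Let $D$ be an effective divisor. The subgroup $\Gamma\cap\Aut(X,\OOO_X(D))$ has finite
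index in $\Gamma$ and acts on the linear system $|D|$ by projective transformations.
This action has finite image by Theorem \ref{thm-linear}, so the orbit of $D$ is
finite.
\end{proof}

\begin{proposition}
\label{prop-mixed}
If $X$ has a non-zero mixed Chern number, then $\Gamma$ is finite.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-chern} there are a line bundle $L$ and a tensor product $\SSS$ of
exterior powers of $T_X$ such that $\chi(X,L\otimes\SSS)\neq0$. Put
$V=V(L\otimes\SSS,T_X)$. Scalar automorphisms of $L$ act on $V$ by scalars, so we get a
homomorphism
\[
\rho\colon\Aut(X,L)\to\PGL(V).
\]
Suppose that $g\in\ker\rho$ has prime order $p$. The $p$-th power of a lift of $g$ to
$L$ is a scalar, so after rescaling the lift has order $p$. This makes $L\otimes\SSS$
a $\langle g\rangle$-equivariant bundle, and $g$ acts on $V$ by a scalar. By
Proposition \ref{prop-key} and Lemma \ref{lem-cartan} the element $g$ is the identity,
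which is a contradiction. Thus $\Aut(X,L)$ is T-linear. The group
$\Gamma\cap\Aut(X,L)$ has finite index in $\Gamma$ by Lemma \ref{lem-orbits}, and it
is finite by Lemma \ref{lem-T-linear}.
\end{proof}

For threefolds we need the following result.

\begin{theorem}[{\cite{Ji23}}]
\label{thm-jia}
Every periodic subgroup of the automorphism group of a smooth compact complex surface
is virtually nilpotent.
\end{theorem}

\begin{proposition}
\label{prop-divisor}
Assume that $X$ contains a reduced divisor $D$ such that either $\chit(D)\neq0$, or
$\dim X=3$ and $D$ is prime. Then $\Gamma$ is finite.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-orbits} we may assume that $D$ is $\Gamma$-invariant. In the first
case we conclude by Theorem \ref{thm-subset} and Lemma \ref{lem-T-linear}. In the
second case $\Gamma$ acts on the canonical resolution $\widetilde{D}$ of $D$. Its image
in $\Aut(\widetilde{D})$ is finitely generated and periodic, and it is virtually
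nilpotent by Theorem \ref{thm-jia}. Hence this image is finite. So $\Gamma$ has a
finite orbit in $D$, and it is finite by Lemma \ref{lem-cartan}.
\end{proof}

\section{Examples and questions}
\label{sec-examples}

We first list some manifolds covered by Theorem \ref{thm-main-int}.

\begin{example}
The connected sum of $k\geqslant2$ copies of $S^3\times S^3$ carries complex
structures, see \cite{LT96}. It has $b_2=0$, so none of these structures belongs to
Fujiki's class $\mathcal{C}$. Its Euler characteristic is $2-2k\neq0$, and
Corollary \ref{cor-int} applies to all of them. It also applies to any complex
structure on $S^6$, and to the twistor space of any compact anti-self-dual
four-manifold $M$ with $\chit(M)\neq0$, since the twistor space is an $S^2$-bundle
over $M$.
\end{example}

Without an assumption on Chern numbers, $\Aut(X)$ need not be T-linear.

\begin{example}
Let $U$ be the group of complex upper unitriangular $3\times3$ matrices, let
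$\Lambda\subset U$ consist of the matrices with entries in $\ZZ[\sqrt{-1}]$, and let
$X=U/\Lambda$ be the Iwasawa manifold. For a prime $p$ consider the matrices
\[
a=1+E_{12},\qquad b=1+\tfrac1pE_{23},\qquad z=aba^{-1}b^{-1}=1+\tfrac1pE_{13}.
\]
The element $z$ is central in $U$ and acts on $X$ with order $p$. Let $\rho$ be a
representation of $\Aut(X)$ of dimension $N$ with $\rho(z)\neq1$. Then $\rho(z)$ has a
non-zero eigenspace $W$ whose eigenvalue is a primitive $p$-th root of unity. This
eigenspace is invariant under $\rho(a)$ and $\rho(b)$, so $\det(\rho(z)|_W)=1$ and $p$
divides $\dim W$. Hence $\ker\rho$ contains an element of order $p$ for every prime
$p>N$.
\end{example}

This example does not contradict the Burnside property itself, and the general case
is not settled here.

\begin{question}
Let $X$ be a compact complex manifold all of whose mixed Chern numbers vanish. Is
every finitely generated periodic subgroup of $\Aut(X)$ finite?
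\end{question}

Our argument gives no control over the elements of infinite order in the kernel of the
representation $V(X)$.

\begin{question}
Let $X$ be a compact complex manifold with a non-zero Chern number. Is the kernel of
the representation of $\Aut(X)$ in $V(X)$ solvable?
\end{question}

A positive answer would imply the Tits alternative for $\Aut(X)$.

\end{document}
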